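\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cd}{\mathcal{C}^\dagger}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\RR}{\mathbb{R}}

\title{A short route to boundary points of the fine curve graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bowden, Hensel and Webb showed that ending foliations and laminations
  define points in the Gromov boundary of the fine curve graph, and
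  computed the stabilisers of these points. We give a short proof of
  their theorem which treats both cases together and needs only
  connectivity and hyperbolicity of the graph. It rests on a
  topological criterion: curves converge to such a point exactly if
  they eventually cross every flow box in the direction of the leaves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Curve graphs at infinity}
The curve graph of a surface is Gromov hyperbolic by Masur-Minsky
\cite{MM1}, and Klarreich \cite{Klarreich} identified its boundary with
the space of ending laminations. To study homeomorphisms rather than
mapping classes, Bowden, Hensel and Webb \cite{BHW1} replaced isotopy
classes by actual curves, and proved that the resulting \emph{fine curve
graph} $\cd(S)$ is again hyperbolic. Here and throughout, $S$ is a
closed connected oriented surface of positive genus.

\subsection*{Foliations and laminations as boundary points}
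The aim of this paper is a simple proof of the following partial
analogue of Klarreich's theorem, which is \cite[Theorem~1.1]{BHW2}.

\begin{theorem}[Boundary Points]\label{thm:main}
  \leavevmode
  \begin{enumerate}[i)]
  \item Let $\cF$ be the vertical foliation of a singular flat structure
    on $S$ with cone angles in $\pi\mathbb{N}$, and assume that all its
    pseudo-leaves are simply connected. Then $\cF$ determines a unique
    point $\xi_\cF\in\partial_\infty\cd(S)$. A homeomorphism of $S$
    fixes $\xi_\cF$ if and only if it preserves the foliation $\cF$.
  \item Let $P\subset S$ be finite, and give $S-P$ a complete hyperbolic
    metric of finite area. Let $\lambda$ be a minimal geodesic
    lamination which meets every essential simple closed curve of $S-P$.
    Then $\lambda$ determines a unique point
    $\xi_\lambda\in\partial_\infty\cd(S)$. A homeomorphism of $S$ fixes
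    $\xi_\lambda$ if and only if it preserves the set $\lambda$.
  \end{enumerate}
\end{theorem}

In both cases the point is the limit of any sequence of curves which
avoid larger and larger segments of a dense leaf. In \cite{BHW2}, part
i) has the further hypothesis that no pseudo-leaf contains two cone
points of angle $\pi$. We will not need it.

We also describe all sequences which converge to these points. Curves
converge if and only if they eventually cross each flow box along the
leaves, and if and only if, for each flow box, they eventually fail to
cross it from side to side (Theorem~\ref{thm:convergence}). The metric
criterion of \cite[Theorem~4.1]{BHW2} follows from this; see
Section~\ref{sec:width}.

The proof has two steps. First, the curves which fail to cross a
rectangle in a given direction form a uniformly quasiconvex set
(Section~\ref{sec:retraction}). Second, given a flow box $R$, there is a
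long thin flow box $B$ such that every curve crosses $B$ from side to
side or crosses $R$ along the leaves (Section~\ref{sec:crossing}).
Iterating the second step pushes the quasiconvex sets arbitrarily far
apart. This one estimate gives the boundary point, the convergence
criterion and the stabiliser.

\subsection*{Relation to earlier work}
The proof in \cite{BHW2} uses that bicorn paths are quasigeodesics, via
Rasmussen \cite{Rasmussen} and a comparison with punctured surfaces. It
bounds distances from below by the covering criterion of \cite{BHMMW},
and from above by a bigon surgery. It measures size and width of arcs
using the CAT(0) geometry of a branched cover and its dual trees, and
controls them by the Target Lemma and the Small Width Lemma. The
argument is then adapted to laminations. B\"oke \cite{Boeke} follows the
same route for non-orientable surfaces. None of these tools is needed in
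our proof of Theorem~\ref{thm:main}, once hyperbolicity of $\cd(S)$ is
granted.

Several ideas are borrowed. From \cite[Section~4]{BHW2} we keep the plan
of locating the boundary point by quasiconvex sets of curves that miss
leaf segments, and the observation that leaf segments and a transversal
fill the surface. Our retraction is a form of the subsurface projection
of Masur-Minsky \cite{MM2}; see Long-Tan \cite{LongTan} for fine
subsurface projections, and Fanoni-Hensel-Le~Roux \cite[Section~4]{FHL}
for a retraction to subsurfaces of full genus. Deducing quasiconvexity
from a Lipschitz retraction is standard; compare Tang-Webb \cite{TW}.
The iteration is modelled on the Kobayashi-Luo argument that curve
graphs have infinite diameter, and on the nesting of train tracks
\cite{Kobayashi,MM1}.

\section{Background}
In this section we fix terminology and list the standard facts that we
use.

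\subsection{The fine curve graph}
A \emph{curve} is a non-contractible embedded circle in $S$, and an
\emph{arc} is an embedded compact interval. The vertices of $\cd(S)$ are
the curves. Two curves are adjacent if they are disjoint or, when $S$ is
a torus, if they share at most one point. We write $d$ for the distance
in this graph.

\begin{theorem}[\cite{BHW1}]
  The graph $\cd(S)$ is connected, and there is a $\delta$ such that its
  geodesic triangles are $\delta$--slim.
\end{theorem}

For $X\subset S$, let $\cD(X)$ be the set of curves disjoint from $X$.
By the Schoenflies theorem, finite graphs and closed discs embedded in
$S$ are tame, and in particular have regular neighbourhoods. Thus
$\cD(X)\neq\emptyset$ if $X$ is a closed disc or a finite forest.

\subsection{Quasiconvex sets and the Gromov boundary}
For a basepoint $o$, put
$(x\cdot y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$. A sequence $(x_n)$
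converges to a point of $\partial_\infty\cd(S)$ if
$(x_m\cdot x_n)_o\to\infty$, and $(y_n)$ has the same limit if
$(x_m\cdot y_n)_o\to\infty$. A set is \emph{$K$--quasiconvex} if its
$K$--neighbourhood contains all geodesics between its points. We use the
Morse lemma \cite[III.H.1.7]{BH}, which says that a quasigeodesic lies
at Hausdorff distance from any geodesic with the same endpoints bounded
in terms of $\delta$ and its constants. We also use two facts about
$K$--quasiconvex sets $Y,Y'$.
\begin{enumerate}
\item[(Q1)] If $x,y\in Y$, then $(x\cdot y)_o\geq d(o,Y)-K-2\delta$.
\item[(Q2)] If sequences $y_n\in Y$ and $y'_n\in Y'$ converge to the
  same boundary point, then $d(Y,Y')\leq 2K+2\delta$.
\end{enumerate}
The first holds since $(x\cdot y)_o\geq d(o,[x,y])-2\delta$. For the
second, take the point of $[y_0,y_n]$ at distance
$d(y_0,y'_0)+2\delta+1$ from $y_0$. It is within $2\delta$ of another
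side of the quadrilateral $y_0y_ny'_ny'_0$, and for large $n$ this side
can only be $[y'_0,y'_n]$.

\subsection{Rectangles and crossings}
A \emph{rectangle} $R$ is an embedded copy of $[0,1]^2$ in $S$. A
\emph{vertical crossing} of $R$ is an arc in $R$ joining bottom to top,
and a \emph{horizontal crossing} is one joining left to right. A set
\emph{crosses $R$ vertically} or \emph{horizontally} if it contains such
an arc.

We recall from plane topology that every vertical crossing meets every
horizontal one. Conversely, a compact subset of $R$ which meets every
vertical crossing has a component joining left to right, and likewise
with the directions exchanged. The components of the intersection of a
curve with $R$ are points and arcs. Hence the following sets each have
two descriptions:
\begin{align*}
  \cV(R) &= \{\text{curves missing some vertical crossing of } R\}\\
         &= \{\text{curves which do not cross $R$ horizontally}\},\\[2pt]
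  \cH(R) &= \{\text{curves missing some horizontal crossing of } R\}\\
         &= \{\text{curves which do not cross $R$ vertically}\}.
\end{align*}

\subsection{Foliations, laminations and boxes}
Let $\cF$ be as in Theorem~\ref{thm:main}~i). By a \emph{leaf} we mean a
leaf in the complement of the cone points. A \emph{pseudo-leaf} is a
connected finite union of singular leaves, taken together with the cone
points at which they end. On a flat torus without cone points the
hypothesis is understood to exclude closed leaves, as it is implicitly
in \cite{BHW2}.

Let $\Sigma$ be the finite graph formed by the cone points and the
vertical saddle connections. Each component of $S-\Sigma$ is either an
annulus or torus of closed leaves, or has all its leaves dense in it
\cite[\S 11]{Strebel}. Our hypothesis makes $\Sigma$ a forest, so
$S-\Sigma$ is connected and has positive genus. Therefore:
\begin{enumerate}
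\item[(F)] $\Sigma$ is a finite forest, and every leaf outside $\Sigma$
  is dense in $S$.
\end{enumerate}

Let $\lambda$ be as in Theorem~\ref{thm:main}~ii). It is not a single
closed or properly embedded geodesic, since such a geodesic misses some
essential curve. The structure theory of geodesic laminations
\cite{CEG,CB} then gives:
\begin{enumerate}
\item[(L)] $\lambda$ is compact, no leaf is isolated, and every
  half-leaf is dense in $\lambda$. Each component of $S-\lambda$ is a
  disc, namely a finite-sided ideal polygon containing at most one point
  of $P$. Its consecutive sides are asymptotic.
\end{enumerate}

From now on, $\Lambda$ denotes either $\cF$ or $\lambda$, and we fix a
leaf $\ell$ which is dense in $\Lambda$.

\begin{definition}
  A \emph{chart} is an open subset of $S$, free of cone points, together
  with a homeomorphism to $\RR^2$ under which $\Lambda$ becomes a family
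  of vertical lines $T\times\RR$. A \emph{box} is a compact coordinate
  rectangle in a chart, whose interior meets $\Lambda$.
\end{definition}

For a foliation $T=\RR$, and in both cases $T$ has no isolated points.
Every compact leaf segment $L$ is of the form $\{0\}\times[0,1]$ in some
chart. Having chosen such a chart, we call
$[-\epsilon,\epsilon]\times[0,1]$ a \emph{box around $L$}, and say that
it is \emph{thin} if $\epsilon$ is small. Note that a homeomorphism which
preserves $\cF$ as a foliation, or $\lambda$ as a set, sends boxes to
boxes.

\section{The Retraction Lemma}\label{sec:retraction}
In this section we show that the sets $\cV(R)$ and $\cH(R)$ are
quasiconvex. Foliations and laminations play no role yet.

\begin{lemma}[Retraction Lemma]\label{lem:retraction}
  There is a constant $C=C(S)$ such that for every arc $A$ there is a
  $C$--Lipschitz retraction $r$ from the vertex set of $\cd(S)$ onto
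  $\cD(A)$.
\end{lemma}
\begin{proof}
  For each curve $\gamma$ we first find a curve
  $\hat\gamma\subset\gamma\cup A$ whose intersection with $A$ is
  connected or empty. If $\gamma$ meets $A$ at most once, take
  $\hat\gamma=\gamma$. Otherwise, each component of $\gamma-A$ closes up
  along $A$ to an embedded circle. By compactness, only finitely many
  components leave a given open disc containing $A$. If all the circles
  were contractible, we could homotope these components into $A$, and so
  homotope $\gamma$ into the disc. Hence one of the circles is a curve,
  and we call it $\hat\gamma$.

  If $\gamma\in\cD(A)$, put $r(\gamma)=\gamma$. Otherwise a regular
  neighbourhood of $\hat\gamma\cup A$ is an annulus, and we let
  $r(\gamma)$ be one of its boundary curves. In either case
  $r(\gamma)\in\cD(A)$ and $d(r(\gamma),\hat\gamma)\leq1$.

  Suppose that $\beta$ and $\gamma$ are adjacent. Then
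  $\hat\beta\cap\hat\gamma$ consists of at most one interval or point of
  $A$, and at most one further point. So $\hat\beta\cup\hat\gamma$ is a
  graph with a bounded number of edges. Up to homeomorphism, $S$
  contains only finitely many such graphs, and each contains finitely
  many curves. As $\cd(S)$ is connected, $d(\hat\beta,\hat\gamma)$ is
  bounded in terms of $S$ alone, and hence so is
  $d(r(\beta),r(\gamma))$.
\end{proof}

\begin{corollary}\label{cor:quasiconvex}
  There is a constant $K=K(S)$ such that $\cV(R)$ and $\cH(R)$ are
  $K$--quasiconvex for every rectangle $R$.
\end{corollary}
\begin{proof}
  Let $A$ be an arc. Applying $r$ to a geodesic shows that any
  $\alpha,\beta\in\cD(A)$ are joined by a sequence in $\cD(A)$ with
  $d(\alpha,\beta)$ steps, each of length at most $C$. A sequence
  $(\alpha_i)$ of such steps from $\alpha$ to $\beta$ with the fewest
  terms therefore satisfies
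  \[ |i-j|\leq d(\alpha_i,\alpha_j)\leq C|i-j|. \]
  By the Morse lemma, $\cD(A)$ is $K_0$--quasiconvex with $K_0$
  independent of $A$.

  Each of $\cV(R)$ and $\cH(R)$ is a union of sets $\cD(A)$ with
  $A\subset R$. These sets have a common point, namely any curve
  disjoint from $R$. By slimness of triangles, their union is
  $(K_0+\delta)$--quasiconvex.
\end{proof}

\section{The Crossing Lemma}\label{sec:crossing}
In this section we show that a curve which does not cut across a long
thin box must run through a prescribed box. We begin with the fact that
$\ell$ fills the surface. If the basepoint of $S$ lies in an open disc
$W$, then every path with both endpoints in $W$ defines an element of
$\pi_1(S)$, by closing it up in $W$.

\begin{lemma}[Filling Lemma]\label{lem:filling}
  Let $W$ be the interior of a box. Then the segments of $\ell$ with
  both endpoints in $W$ generate $\pi_1(S)$.
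\end{lemma}
\begin{proof}
  Lift $\Lambda$ to the universal cover $\widetilde S$, and call two
  lifts of $W$ \emph{linked} if some leaf meets both. Every leaf segment
  in $S$ lies in a chart, and is therefore approximated by segments of
  the dense leaf $\ell$. So linked lifts are joined by a lift of a
  segment of $\ell$. It thus suffices to show that the equivalence
  relation generated by linking has only one class.

  To each class associate the union $\Omega$ of all lifts of dense leaves
  which meet a member of the class. These sets are nonempty and pairwise
  disjoint. They are relatively open, since leaves close to one that
  meets a lift of $W$ also meet that lift.

  For a foliation, (F) shows that the sets $\Omega$ partition the
  complement in $\widetilde S$ of a locally finite family of disjoint
  compact trees. This complement is connected, so there is one class.

  For a lamination, the sets $\Omega$ partition the lift of $\lambda$.
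  Since half-leaves are dense, two asymptotic leaves meet a common lift
  of $W$. By (L), all sides of a complementary region therefore lie in
  the same $\Omega$. Adding each region to the set which contains its
  sides, we obtain a partition of $\widetilde S$ into open sets. Again
  there is one class.
\end{proof}

\begin{lemma}[Crossing Lemma]\label{lem:crossing}
  For every box $R$ there is a box $B$ such that every curve in $\cV(B)$
  contains two disjoint vertical crossings of $R$.
\end{lemma}
\begin{proof}
  We show that $\cV(B)\cap\cH(R)=\emptyset$ whenever $L$ is a segment
  containing a large enough part of $\ell$, and $B$ is a thin enough box
  around $L$. This gives one vertical crossing. To obtain two, apply it
  simultaneously to two disjoint boxes of full height in $R$, which
  exist since $T$ has no isolated points.

  Write $R=[0,1]^2$ in a chart $U=\RR^2$. A \emph{passage} is a segment
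  of $\ell$ of the form $\{t\}\times[-1,2]$ with $0<t<1$. Since
  $\pi_1(S)$ is finitely generated, the Filling Lemma gives passages
  $p_1,\ldots,p_m$ such that the segments of $\ell$ between them, closed
  up in $U$, generate $\pi_1(S)$. Let $L\subset\ell$ be a segment
  containing all $p_i$, and let $B$ be a box around $L$. Let
  $B_i\subset B$ be the subrectangle of full width around $p_i$. If $B$
  is thin, then each $B_i$ lies in the strip $(0,1)\times\RR\subset U$,
  with one of its horizontal sides below $R$ and the other above $R$.

  Let $A$ be any vertical crossing of $B$, and $I$ any horizontal
  crossing of $R$. We have to show that every curve meets $A\cup I$. The
  arc $A$ contains a vertical crossing of $B_i$, which in turn contains
  a vertical crossing of $R$. Hence there are points
  \[ x_i\in A\cap I\cap B_i, \qquad i=1,\ldots,m. \]
  Since $B$ is a disc, the subarc of $A$ from $x_i$ to $x_j$ is homotopic
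  to a segment of $\ell$ from $p_i$ to $p_j$, with its endpoints moving
  in $B_i$ and $B_j$, and hence in $U$. Closing up these subarcs along
  $I\subset U$, we see that $\pi_1(A\cup I)\to\pi_1(S)$ is onto. But no
  component of the complement of a curve carries all of $H_1(S)$. So no
  curve misses the connected set $A\cup I$.
\end{proof}

\begin{corollary}\label{cor:far}
  For every box $R$ and every $k\in\mathbb{N}$ there is a box $B$ with
  \[ d(\cV(B),\cH(R))>k. \]
\end{corollary}
\begin{proof}
  Put $R_0=R$, and let $R_{i+1}$ be the box which the Crossing Lemma
  provides for $R_i$. A neighbour of a curve $\gamma\in\cV(R_{i+1})$
  meets $\gamma$ at most once. It therefore misses one of the two
  vertical crossings of $R_i$ in $\gamma$, and lies in $\cV(R_i)$. This
  also applies to $\gamma$ itself, which is a neighbour of a nearby
  parallel copy in $\cV(R_{i+1})$. By induction, every curve within
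  distance $k$ of $\cV(R_{k+1})$ lies in $\cV(R_1)$, which is disjoint
  from $\cH(R)$.
\end{proof}

\section{Boundary Points and their Stabilisers}\label{sec:boundary}
In this section we prove Theorem~\ref{thm:main}. We construct the
boundary point and describe convergence to it at the same time.

\begin{theorem}[Convergence Criterion]\label{thm:convergence}
  There is a unique point $\xi_\Lambda\in\partial_\infty\cd(S)$ such
  that the following are equivalent for every sequence of curves
  $(\gamma_n)$.
  \begin{enumerate}
  \item The sequence converges to $\xi_\Lambda$.
  \item For each box $R$, all but finitely many $\gamma_n$ cross $R$
    vertically.
  \item For each box $R$, only finitely many $\gamma_n$ cross $R$
    horizontally.
  \end{enumerate}
  These conditions hold if $\gamma_n\in\cD(L_n)$, where
  $L_1\subset L_2\subset\cdots$ are segments exhausting a dense leaf.
\end{theorem}
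\begin{proof}
  Condition (3) says that for each box $B$ the sequence eventually lies
  in $\cV(B)$. It holds if $\gamma_n\in\cD(L_n)$, since $L_n$ contains a
  vertical crossing of $B$ for large $n$. In particular, such sequences
  exist.

  Choose the basepoint $o$ in $\cH(R)$ for some box $R$. By
  Corollary~\ref{cor:far} there are boxes $B$ with $d(o,\cV(B))$
  arbitrarily large. By Corollary~\ref{cor:quasiconvex} and (Q1), any two
  sequences $(\gamma_n),(\gamma'_n)$ satisfying (3) thus have
  $(\gamma_m\cdot\gamma'_n)_o\to\infty$. So all these sequences converge
  to one boundary point, which we call $\xi_\Lambda$. This proves
  uniqueness, and that (3) implies (1).

  Suppose that (1) holds and that (2) fails for a box $R$. Then $\cH(R)$
  contains a sequence converging to $\xi_\Lambda$. So does $\cV(B)$, for
  every box $B$. By (Q2) we get $d(\cV(B),\cH(R))\leq 2K+2\delta$ for all
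  $B$, contradicting Corollary~\ref{cor:far}.

  Finally assume (2). Given a box $R=[0,1]^2$, choose a box
  $R'=[a,b]\times[-1,2]$ in the same chart, with $0<a<b<1$. A vertical
  crossing of $R'$ and a horizontal crossing of $R$ intersect, although
  neither contains an endpoint of the other. Two subarcs of a circle
  cannot do this. Hence a curve which crosses $R'$ vertically does not
  cross $R$ horizontally, and (3) follows.
\end{proof}

\begin{remark}
  The last sentence of the theorem shows that $\xi_\Lambda$ is the point
  constructed in \cite[Proposition~4.4]{BHW2}. We also recover its
  characterisation as the only point which is a limit of curves in
  $\cD(X)$ for every finite union $X$ of leaf segments. Indeed,
  $X\cup L_n$ is a forest, and curves in $\cD(X\cup L_n)$ converge to
  $\xi_\Lambda$. Conversely, a point with this property is a limit of
  curves in $\cV(B)$ for every box $B$, and so equals $\xi_\Lambda$ by
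  (Q1).
\end{remark}

The following completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:stabiliser}
  A homeomorphism $f$ of $S$ fixes $\xi_\Lambda$ if and only if it
  preserves $\Lambda$.
\end{proposition}
\begin{proof}
  If $f$ preserves $\Lambda$, it permutes the boxes, and so it fixes
  $\xi_\Lambda$ by Theorem~\ref{thm:convergence}.

  For the converse, call an arc \emph{avoidable} if some sequence of
  curves disjoint from it converges to $\xi_\Lambda$. If $f$ fixes
  $\xi_\Lambda$, then $f$ permutes the avoidable arcs. We make two
  observations.
  \begin{enumerate}[(a)]
  \item An arc $A$ which lies in a leaf, or is disjoint from $\Lambda$,
    is avoidable. Indeed, $A\cup L_n$ is an arc or two disjoint arcs, so
    we can choose $\gamma_n\in\cD(A\cup L_n)$.
  \item An arc which crosses a box horizontally is not avoidable, by
    condition (2) of Theorem~\ref{thm:convergence}.
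  \end{enumerate}

  For a lamination, (a) and (b) show that $S-\lambda$ is the set of
  points having a neighbourhood in which every arc is avoidable. Hence
  $f(\lambda)=\lambda$.

  For a foliation, an arc in a chart which is not vertical crosses some
  box horizontally. So an arc in a chart is avoidable exactly if it lies
  in a leaf. Away from finitely many points, $f$ and $f^{-1}$ therefore
  send leaf segments to leaf segments. It follows that $\cF$ has equally
  many prongs at $x$ and $f(x)$, for every $x\in S$. Thus $f$ permutes
  the cone points and preserves $\cF$.
\end{proof}

\section{Size and Width}\label{sec:width}
In this section we translate Theorem~\ref{thm:convergence} into the
metric criterion of \cite[Section~4]{BHW2}, which is the form used in
the applications there. This is not needed for Theorem~\ref{thm:main}.

We recall the setting of \cite[Definition~3.1]{BHW2}. Take a finite
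cover of $S$ whose ramification points are exactly the preimages of the
angle-$\pi$ cone points, and let $E$ be its universal cover. The lifted
flat metric on $E$ is CAT(0), and leaves are geodesics. Let
$\pi_v\colon E\to T_v$ be the projection to the real tree dual to the
vertical foliation. It is $1$--Lipschitz and is isometric on horizontal
segments. The \emph{size} of a path in $S$ is the diameter of a lift to
$E$, and its \emph{width} is the diameter of the image of that lift in
$T_v$. The size of a curve is its maximal size as a closed path.

\begin{corollary}
  Curves $\gamma_n$ converge to $\xi_\cF$ if and only if their sizes
  tend to infinity and the following holds: for all $M,\epsilon>0$ and
  all large $n$, every subarc of $\gamma_n$ of size at most $M$ has width
  at most $\epsilon$.
\end{corollary}
\begin{proof}
  The horizontal crossings of a fixed box have size bounded above, and
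  width bounded away from zero. So the condition on widths implies
  condition (3) of Theorem~\ref{thm:convergence}.

  Conversely, let $\gamma_n\to\xi_\cF$. Condition (2), applied to thin
  boxes around long leaf segments, shows that the sizes tend to
  infinity. Suppose that the condition on widths fails. After passing to
  a subsequence and applying deck transformations, we find lifts $b_n$
  of subarcs of $\gamma_n$ in a fixed compact set $Z\subset E$, whose
  endpoints converge to points $x,y$ with $\pi_v(x)\neq\pi_v(y)$.
  Uncountably many fibres of $\pi_v$ separate $x$ from $y$. Hence one of
  them is a leaf $m$ containing no preimage of a cone point. It is a
  geodesic line, and it injects into $S$ since $\cF$ has no closed leaf.

  Choose a segment $L\subset m$ with $m\cap Z$ in its interior. A thin
  box $B$ around the image of $L$ lifts to a rectangle $\widetilde B$
  which meets $m$ only in $L$, misses $x$ and $y$, and has its top and
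  bottom outside $Z$. For large $n$, the endpoints of $b_n$ lie outside
  $\widetilde B$ and are separated by $m$. If $b_n$ did not cross
  $\widetilde B$ horizontally, then each of the finitely many components
  of $b_n\cap\widetilde B$ meeting $L$ would have both ends on one
  vertical side. Rerouting them along these sides would give a path with
  the same endpoints missing $m$, which is impossible. So infinitely
  many $\gamma_n$ cross $B$ horizontally, contradicting condition (3).
\end{proof}

By taking Hausdorff limits in $E$, one sees that the condition on widths
is equivalent to asking that, for all $M,\epsilon$ and large $n$, every
lifted subarc of size at most $M$ lies within $\epsilon$ of a fibre of
$\pi_v$. This is the fellow travelling with a possibly singular leaf in
\cite[Theorem~4.1(3)]{BHW2}.

\end{document}
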